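\documentclass[12pt, letterpaper, leqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\git}{/\!\!/}
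\newcommand{\NEbar}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\setminus}{\smallsetminus}

\title{Prescribing the degrees of curves on extremal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a set of positive integers which is closed under addition and has least element $r\geq 2$. We construct a smooth projective variety of Picard number $2$ with an extremal ray whose curves have anticanonical degrees generating exactly $\Sigma$. Thus a curve on an extremal ray need not be numerically an integer multiple of the minimal one. The contraction of our ray has general fibre $\PP^{r-1}$, so it has maximal length, and yet it is in general not a scroll in the sense of adjunction theory, even analytically locally over the base. We also give an example in dimension $7$, and we realize every $\Sigma$ on divisorial rays and on small rays.
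\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

In 1982, Mori \cite{Mor82} showed that each $K_X$-negative extremal ray $R$ of a smooth projective variety $X$ contains the class of a rational curve $C$ with $-K_X\cdot C\leq \dim(X)+1$. The smallest anticanonical degree of a rational curve on $R$ is called the \emph{length} $l(R)$. It is the first of a whole semigroup of degrees attached to the ray, namely
\[
\Sigma(R):=\{-K_X\cdot\gamma : \gamma \text{ is a nonzero effective $1$-cycle with } [\gamma]\in R\}\subseteq\Z_{>0}.
\]
In the familiar examples, the minimal rational curve behaves like a line. One cannot ask that it have degree $1$ on some line bundle, since this fails for nontrivial Severi--Brauer schemes. One can, however, ask that it generate the other curves on the ray.

\begin{question}\label{q:main}
Let $R$ be a $K_X$-negative extremal ray of a smooth projective variety $X$. Is every curve on $R$ numerically an integer multiple of a minimal rational curve? Equivalently, is $\Sigma(R)=l(R)\Z_{>0}$?
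\end{question}

The answer is yes in dimension at most $3$, by Mori's classification of contractions \cite{Mor82} and the existence of lines on Fano threefolds \cite{Sho79}. It is also yes for toric varieties, by work of Reid \cite{Rei83}; see the discussion of extremal classes in \cite[Section 1]{Cas03}.

We have phrased Question \ref{q:main} so as to contain the numerical content of two problems which are usually considered separately. The first arises when $X$ has Picard number $1$. There, a positive answer would follow from the existence of lines on $X$, which is a long-standing problem about Fano manifolds (see \cite[Chapter V]{Kol96}).

The second arises when the contraction $\varphi\colon X\to Y$ of $R$ has general fibre of dimension $d>0$ and $l(R)$ takes its largest possible value $d+1$. Such a contraction is said to have \emph{maximal length}. H\"oring and Novelli \cite[Theorem 1.3]{HN13} proved that $\varphi$ is a projective bundle if it is equidimensional, and that in general it becomes one after a birational modification. They went on to suggest that $\varphi$ is always locally a scroll \cite[Sections 1.3 and 5]{HN13}. Their aim was to compare these contractions with the scrolls of adjunction theory \cite{BS95}, for which $K_X+(d+1)L$ is pulled back from $Y$ for some line bundle $L$. We use the following local form of that condition.

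\begin{definition}\label{def:scroll}
A contraction $\varphi\colon X\to Y$ of maximal length $d+1$ is a \emph{local adjunction scroll} if each $y\in Y$ has an analytic neighbourhood $U$ and a line bundle $L$ on $\varphi^{-1}(U)$ such that $K_X+(d+1)L$ has degree zero on every curve in $\varphi^{-1}(y)$.
\end{definition}

Question \ref{q:main} clearly has a positive answer for local adjunction scrolls. Our main result shows that in general it has a negative answer, and that even for contractions of maximal length there is no restriction at all on $\Sigma(R)$. Recall that every subsemigroup of $\Z_{>0}$ is finitely generated.

\begin{theorem}\label{thm:main}
Let $\Sigma\subseteq\Z_{>0}$ be the semigroup generated by integers $r,c_1,\ldots,c_s$, where $s\geq 1$ and $c_a\geq r\geq 2$ for all $a$. Then there is a smooth projective variety $X$ of Picard number $2$ with a $K_X$-negative extremal ray $R$ such that
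\[
l(R)=r\qquad\text{and}\qquad \Sigma(R)=\Sigma.
\]
Moreover, there is an integer $k\geq 2$ for which the contraction $\varphi\colon X\to Y$ of $R$ has the following properties.
\begin{enumerate}
\item The general fibre is $\PP^{r-1}$. With finitely many exceptions, each reduced fibre is a projective space on which $-K_X$ restricts to $\calO(r)$.
\item Each of the remaining reduced fibres is $\PP^{k-1}\times\PP^{r+c_a-1}$ for some $a$, and $-K_X$ restricts to $\calO(c_a,r)$ on it. Every $a$ occurs.
\item If $g:=\gcd(\Sigma)$, then there is a line bundle $L$ on $X$ such that $K_X+gL$ vanishes on $R$.
\end{enumerate}
\end{theorem}

Taking $r=d+1$ and $c_1=d+2$ gives the following.

\begin{corollary}\label{cor:scroll}
For every $d\geq 1$, there is an elementary contraction of a smooth projective variety which has general fibre $\PP^d$ and length $d+1$, but which is not a local adjunction scroll.
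\end{corollary}

\begin{remark}\label{rmk:scope}
We point out two things that we do not prove. First, our varieties have Picard number at least $2$, so the problem of lines on Fano manifolds of Picard number $1$ is untouched. Second, as it is worded, \cite[Definition 5.1]{HN13} only asks for a relatively ample $L$ on $\varphi^{-1}(U)$ which restricts to $\calO(1)$ on the general fibre. This agrees with Definition \ref{def:scroll} when $\varphi$ remains elementary over $U$, and is weaker otherwise. Corollary \ref{cor:scroll} disproves the adjunction-theoretic form of the expectation in \cite{HN13}, but not this weaker form.
\end{remark}

For $\Sigma=\{2,3,4,\ldots\}$, the proof of Theorem \ref{thm:main} produces a variety of dimension $18$. If we do not insist on maximal length, the same method gives a much smaller example.

\begin{theorem}\label{thm:sevenfold}
There is a smooth projective sevenfold of Picard number $2$ with an extremal ray of fibre type which contains rational curves of anticanonical degrees $2$ and $3$, but no curve of anticanonical degree $1$.
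\end{theorem}

Lastly, Theorem \ref{thm:main} implies that birational rays are no better behaved.

\begin{theorem}\label{thm:birational}
Let $\Sigma\subseteq\Z_{>0}$ be a nonempty semigroup and let $q\geq 1$. Then there is a smooth projective variety $X'$ with a $K_{X'}$-negative extremal ray $R'$ such that $\Sigma(R')=\Sigma$ and the exceptional locus of $R'$ has codimension $q$.
\end{theorem}

Our base $Y$ is a general complete intersection in a quotient of a projective space. This is the Godeaux--Serre method \cite{Ser58}, which was applied to a reductive group by Ottem and Rennemo \cite{OR24} to produce Fano manifolds with nontrivial Brauer group. Those constructions cut until the singular locus is avoided, whereas we stop one step earlier. The resulting $Y$ is $\Q$-factorial but not analytically $\Q$-factorial, much like the nodal double solids of Artin and Mumford \cite{AM72}. Thus $\varphi$ is elementary, although it has two independent curve classes over a small neighbourhood of a singular point. Away from these points, $X$ is a twisted form of the smooth projectivized sheaves studied by Ballico and Wi\'sniewski \cite{BW96}. The main issue is to control the degree of the second curve class. We do so by using a group with no characters of infinite order, whose representations nevertheless have almost arbitrary weights along the stabilizers.

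\subsection*{Notation and conventions}

We work over $\C$. For a vector space or vector bundle $B$, we write $\PP(B)$ for the space of lines in $B$. A vector $v$ has \emph{weight} $j$ for an action of $\Gm$ if $\tau\cdot v=\tau^jv$. Principal bundles are locally trivial in the \'etale topology. We use \cite{MFK94} as our reference for geometric invariant theory. In particular, we often use that taking invariants under a reductive group is exact, so that invariant functions extend from closed invariant subschemes of affine schemes.

\section{Defining nodal quotients}\label{sec:defining}

This section introduces the group used in all of our constructions, and the kind of quotient which serves as the base $Y$.

Fix integers $m\geq 4$ and $s\geq 1$, and set $G:=\Z/m\Z$. Let
\[
T:=\big(\Gm^G/\Gm\big)^s\qquad\text{and}\qquad \Gamma:=T\rtimes G,
\]
where $\Gm\subseteq\Gm^G$ is the diagonal and $G$ translates the coordinates of each of the $s$ factors. For $1\leq a\leq s$, let $\lambda_a\colon\Gm\hookrightarrow T$ be the inclusion of the coordinate indexed by $0\in G$ in the $a$-th factor.

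We also need projective representations of $\Gamma$. Let
\[
\widetilde{T}:=\Big\{t\in\Gm^G:\prod_{i\in G} t_i=1\Big\}^s\qquad\text{and}\qquad\widetilde{\Gamma}:=\widetilde{T}\rtimes G.
\]
The natural map $\widetilde{\Gamma}\to\Gamma$ is surjective with central kernel $\mu_m^s$. The character group of one factor of $\widetilde{T}$ is $\Z^G/\Z(1,\ldots,1)$. By subtracting the mean from a vector, we identify it with
\[
\Lambda:=\Big\{u\in\Q^G:\sum_{i\in G} u_i=0\text{ and } u_i-u_j\in\Z\text{ for all } i,j\Big\}.
\]
The restriction of $u$ to $\mu_m$ is recorded by the common class of the $u_i$ in $\frac1m\Z/\Z$. The cocharacter $m\lambda_a$ lifts to $\widetilde{T}$, so representations of $\widetilde{\Gamma}$ have rational $\lambda_a$-weights. The $\lambda_a$-weight of a character $(u^1,\ldots,u^s)\in\Lambda^s$ is $u^a_0$.

\begin{remark}\label{rmk:characters}
Since $\Lambda$ has no nonzero $G$-invariant element, every character of $\Gamma$ is trivial on $T$, and hence has finite order.
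\end{remark}

\begin{definition}\label{def:type}
Let $\theta=(\theta_1,\ldots,\theta_s)\in(\frac1m\Z)^s$. A finite-dimensional representation $B$ of $\widetilde{\Gamma}$ has \emph{type} $\theta$ if, for each $a$, its $\lambda_a$-weights lie in $\theta_a+\Z$. Writing $B_{a,j}$ for the $\lambda_a$-weight space of weight $j$, we set
\[
\ch_a(B):=\sum_j\dim(B_{a,j})\,\tau^j\in\tau^{\theta_a}\Z[\tau^{\pm1}].
\]
\end{definition}

If $A$ and $B$ have type $\theta$, then $\mu_m^s$ acts on both by the same scalars. Therefore $\Gamma$ acts on $\PP(B)$ and on $\Hom(B,A)$. Moreover, $\calO_{\PP(B)}(r_0)$ is $\Gamma$-linearized whenever $r_0\theta\in\Z^s$.

For $k\geq 2$, let $E=E^+\oplus E^-$ be the representation of $\Gm$ in which $E^\pm$ has dimension $k$ and weight $\pm1$.

\begin{definition}\label{def:nodal}
A \emph{$k$-nodal quotient} is a good quotient $\pi\colon W\to Y$ by $\Gamma$, where $W$ is smooth, quasi-projective and of pure dimension, and $Y$ is a normal projective variety of dimension $2k-1$, such that the following hold.
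\begin{enumerate}
\item $\Cl(Y)\otimes\Q$ is one-dimensional.
\item There are disjoint nonempty finite sets $Y_1,\ldots,Y_s\subseteq Y$ such that $\pi$ is a principal $\Gamma$-bundle over $Y^\circ:=Y\setminus\bigcup_a Y_a$.
\item For $y\in Y_a$, the closed orbit over $y$ contains a point $w$ whose stabilizer is $\lambda_a(\Gm)$ and for which $T_wW/T_w(\Gamma w)\cong E$.
\end{enumerate}
\end{definition}

Near such a point $w$, the geometry of $W$ is given by Luna's slice theorem \cite{Lun73}, which here says the following. There is a smooth locally closed $\Gm$-stable affine subvariety $S\subseteq W$ through $w$, together with an equivariant map $(S,w)\to(E,0)$, such that
\[
\Gamma\times^{\Gm}S\to W\qquad\text{and}\qquad S\to E
\]
are pulled back from \'etale maps of the quotients. The null cone of $E$ is $\calN:=E^+\cup E^-$. So we may regard $\calN$ as a subvariety of $S$ whose origin is $w$, and
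\begin{align}\label{eq:null fibre}
\pi^{-1}(y)_{\mathrm{red}}\cong\Gamma\times^{\Gm}\calN .
\end{align}
We also use the case of Luna's theorem in which the stabilizer is trivial: a good quotient is a principal bundle near the image of a closed free orbit.

\section{Preliminary reductions in the proof of Theorem \ref{thm:main}}\label{sec:reductions}

Here we explain how a family of linear spaces over $W$ gives rise to an elementary contraction onto $Y$. Fix a $k$-nodal quotient $\pi\colon W\to Y$, a representation $B$ of type $\theta$, an integer $r_0>0$ with $r_0\theta\in\Z^s$, and a reduced closed $\Gamma$-stable subscheme $Z\subseteq W\times\PP(B)$.

For an affine open set $Y'\subseteq Y$, let $\widehat{Z}'\subseteq\pi^{-1}(Y')\times B$ be the affine cone over the part of $Z$ above $Y'$. Grade its coordinate ring by degree in $B$. The schemes $\Proj\C[\widehat{Z}']^{\widetilde{\Gamma}}$ glue to a projective morphism
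\[
\varphi\colon X\to Y.
\]
A point of $Z$ is \emph{semistable} if one of these invariants of positive degree is nonzero at it. The semistable points form an open set $Z^{\sst}$, and $Z^{\sst}\to X$ is a good quotient by $\Gamma$.

\begin{lemma}\label{lemma:fibres}
Let $y\in Y$.
\begin{enumerate}
\item If $y\in Y^\circ$, then every point of $Z$ above $y$ is semistable and has trivial stabilizer. The reduced fibre of $\varphi$ over $y$ is the reduced fibre of $Z\to W$ over any point of $\pi^{-1}(y)$.
\item Suppose that $y\in Y_a$, and let $Z_{\calN}:=(Z\cap(\calN\times\PP(B)))_{\mathrm{red}}$. A point $(z,[b])\in Z_\calN$ is unstable if and only if $(m\lambda_a)(\tau)\cdot(z,b)$ tends to $(0,0)$ as $\tau\to0$ or as $\tau\to\infty$. The reduced fibre of $\varphi$ over $y$ is $Z_{\calN}^{\sst}\git\Gm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariants extend from closed invariant subschemes. Hence semistability above $y$ can be tested with invariant functions on $\pi^{-1}(y)_{\mathrm{red}}\times B$, and the reduced fibre of $\varphi$ is the quotient of the reduced fibre of $Z^{\sst}\to Y$. In case (1) we have $\pi^{-1}(y)\cong\Gamma$, and the claims follow.

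In case (2), by \eqref{eq:null fibre}, we need only consider functions on $\calN\times B$ which are invariant under the preimage of $\lambda_a(\Gm)$ in $\widetilde{\Gamma}$. This group is diagonalizable, and its identity component is the image of $m\lambda_a$. Choose bases of weight vectors for $E$ and $B$. There is a monomial of weight zero and of positive degree in $B$ which is nonzero at $(z,b)$, unless the nonzero coordinates of $(z,b)$ all have positive weight or all have negative weight. This is the stated criterion. The description of the fibre follows from \eqref{eq:null fibre}.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $r\geq2$. Suppose that $Z$ is smooth of pure dimension, and that
\begin{enumerate}
\item $\Gamma$ acts freely on $Z^{\sst}$;
\item there is a nonempty open set $Y^*\subseteq Y^\circ$ such that $Z$ is a bundle of linear subspaces $\PP^{r-1}\subseteq\PP(B)$ over $\pi^{-1}(Y^*)$, and $X\setminus\varphi^{-1}(Y^*)$ has codimension at least $2$ in $X$.
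\end{enumerate}
Then $X$ is a smooth projective variety of Picard number $2$, and $\varphi$ is the contraction of a $K_X$-negative extremal ray $R$. The line bundle $\calO(r_0)$ descends to a line bundle $L$ on $X$, and $K_X+\frac{r}{r_0}L$ vanishes on $R$.
\end{proposition}

\begin{proof}
By (1), all orbits in $Z^{\sst}$ are closed and $Z^{\sst}\to X$ is a principal bundle. So $X$ is smooth of pure dimension, and $\calO(r_0)$ descends to a line bundle $L$, which is $\varphi$-ample by construction. The map $X^*:=\varphi^{-1}(Y^*)\to Y^*$ is smooth with fibres $\PP^{r-1}$, since this holds after base change to $\pi^{-1}(Y^*)$. By (2), $X$ is irreducible and $\Pic(X)=\Pic(X^*)$.

A line bundle on $X^*$ of degree zero on the fibres is pulled back from $Y^*$. By Definition \ref{def:nodal}(1), $\Pic(Y^*)\otimes\Q$ is spanned by an ample class $H$ on $Y$. Thus $L$ and $\varphi^*H$ form a basis of $\Pic(X)\otimes\Q$, and they are numerically independent.

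It follows that $R:=\NEbar(X)\cap(\varphi^*H)^\perp$ is an extremal ray, whose curves are exactly those contracted by $\varphi$. A line in a fibre of $X^*\to Y^*$ spans $R$. It has degree $r$ on $-K_X$ and degree $r_0$ on $L$, so $R$ is $K_X$-negative and $K_X+\frac{r}{r_0}L$ vanishes on it. Finally, $Y$ is normal and the general fibre of $\varphi$ is connected, so $\varphi$ is the contraction of $R$.
\end{proof}

It therefore remains to find suitable $W$, $B$ and $Z$. These are the subjects of the next three sections.

\section{Existence of nodal quotients}\label{sec:existence}

We obtain nodal quotients from quivers with cyclic symmetry. The result we need is the following.

\begin{proposition}\label{prop:existence}
Let $m\geq4$ and $s\geq 1$. A $k$-nodal quotient exists whenever $k$ is a positive multiple of $m-1$, and also when $(m,k)=(5,2)$.
\end{proposition}

In the first case, let $J$ be the multiset containing each nonzero element of $G$ exactly $k/(m-1)$ times. In the second case, let $J=\{1,2\}$. Let $Q$ be the quiver with vertex set $G$ and an arrow $i\to i+j$ for each $i\in G$ and $j\in J$. Then $G$ acts on $Q$ by translation, and $Q$ has these properties:
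\begin{enumerate}
\item[(Q1)] each vertex has $k$ incoming and $k$ outgoing arrows;
\item[(Q2)] any two distinct vertices are joined by $e:=2k/(m-1)\geq 1$ arrows in total;
\item[(Q3)] both $Q$ and the quiver obtained by deleting the vertex $0$ are strongly connected.
\end{enumerate}
For (Q3) in the second case, note the cycle $1\to2\to3\to4\to1$.

Let $V=V_1\oplus\cdots\oplus V_s$, where each $V_a$ has a basis indexed by the arrows of $Q$. We make $V$ a representation of $\Gamma$. The group $G$ permutes the arrows, the $a$-th factor of $T$ scales an arrow $i\to i'$ of $V_a$ by $t_{i'}/t_i$, and the other factors act trivially on $V_a$.

The \emph{support} of $v_a\in V_a$ is the subquiver consisting of all the vertices and of the arrows on which $v_a$ is nonzero. Its connected components form a partition of $G$, which we call the \emph{partition of $v_a$}. If this partition has $p$ blocks, then the stabilizer of $v_a$ in the $a$-th factor of $T$ is $\Gm^p/\Gm$. If each component of the support is strongly connected, then the weights occurring in $v_a$ satisfy a linear relation with positive coefficients, so the orbit of $v_a$ is closed.

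\begin{lemma}\label{lemma:partitions}
Consider a partition of $G$ into $p\geq 2$ blocks, and let $\nu$ be the number of unordered pairs of vertices lying in different blocks. Then
\[
e\nu-(p-1)\geq 2k-1,
\]
with equality if and only if there are two blocks, of sizes $1$ and $m-1$.
\end{lemma}

\begin{proof}
For blocks of sizes $1$ and $m-1$, we have $\nu=m-1$ and equality holds. We claim that $\nu\geq(m-1)+(p-1)$ in every other case. If $p=2$, then $\nu\geq 2(m-2)\geq m$. If $p=3$, then $\nu\geq 2m-3\geq m+1$. Merging two blocks lowers $\nu$ by at least $1$, so the claim for larger $p$ follows by induction. It gives $e\nu-(p-1)\geq e(m-1)=2k$.
\end{proof}

To dispose of finite stabilizers, we add many copies of the regular representation of $G$. Let $U:=\C[G]^{\oplus N}$, with $T$ acting trivially, where $mN/2\geq 2k+\dim(T)$. Set $P:=\PP(V\oplus U)$, and let
\[
\pi_0\colon P^{\sst}\to Y_0:=P\git\Gamma
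\]
be the quotient, which is a normal projective variety. Let $F_a\subseteq P$ be the linear subspace on which the arrows of $V_a$ incident to the vertex $0$ vanish. It is $T$-stable and is fixed pointwise by $\lambda_a$. By (Q1), its normal space at each point is $E$.

\begin{lemma}\label{lemma:strata}
We have $\dim(Y_0)=\dim(P)-\dim(T)$. Moreover, $Y_0$ is the disjoint union of
\begin{enumerate}
\item an open set $Y_0^\circ$ over which $\pi_0$ is a principal bundle;
\item nonempty constructible sets $D_1,\ldots,D_s$ of codimension $2k-1$, such that the closed orbit over each point of $D_a$ contains a point of $F_a$ with stabilizer $\lambda_a(\Gm)$;
\item a constructible set of codimension at least $2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P'\subseteq P$ be the set of points $[v:u]$ such that $u\neq0$ and $[u]\in\PP(U)$ has trivial stabilizer in $G$. It is a union of sets $\{f\neq0\}$ with $f$ a homogeneous $G$-invariant polynomial on $U$, so it is a $\pi_0$-saturated open subset of $P^{\sst}$. Each eigenspace in $U$ of a nontrivial element of $G$ has codimension at least $mN/2$. Hence $P\setminus P'$ has codimension at least $2k+\dim(T)$ in $P$.

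For $[v:u]\in P'$, the stabilizer in $\Gamma$ is the stabilizer of $v$ in $T$, and the orbit is closed in $P^{\sst}$ if and only if $Tv$ is closed in $V$. By (Q3), a general point has a closed free orbit. This gives the dimension of $Y_0$, and shows that $Y_0\setminus\pi_0(P')$ has codimension at least $2k$.

Now consider the points of $P'$ for which $v_1,\ldots,v_s$ have prescribed partitions, with invariants $p_a$ and $\nu_a$ as in Lemma \ref{lemma:partitions}. By (Q2), these points lie in a linear subspace of codimension $e\sum_a\nu_a$. Their orbits have dimension $\dim(T)-\sum_a(p_a-1)$. So their image in $Y_0$ has codimension at least
\[
\sum_{a=1}^s\big(e\nu_a-(p_a-1)\big).
\]
By Lemma \ref{lemma:partitions}, this is at least $2k$ except in two situations. The first is that all the partitions are trivial. The closed orbits of this kind are free, and we let $Y_0^\circ$ be their image. The second is that exactly one partition, say the $a$-th, is nontrivial, and has blocks of sizes $1$ and $m-1$. We let $D_a$ be the image of the closed orbits of this kind. After translating by $G$, the block of size $1$ is $\{0\}$, so such an orbit contains a point of $F_a$ with stabilizer $\lambda_a(\Gm)$. By (Q3), a general point of $F_a$ has a closed orbit of this kind. Thus
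\[
\dim(D_a)=\dim(P)-2k-(\dim(T)-1)=\dim(Y_0)-(2k-1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:class group}
$\Cl(Y_0)\otimes\Q$ is one-dimensional.
\end{lemma}

\begin{proof}
Let $D\subseteq Y_0$ be a prime divisor. It meets $Y_0^\circ$, since the complement of $Y_0^\circ$ has codimension $2k-1\geq 3$. The closure of $\pi_0^{-1}(D\cap Y_0^\circ)$ in $P$ is a $\Gamma$-stable hypersurface, so its equation is semi-invariant. By Remark \ref{rmk:characters}, a power of this equation is invariant. A further power is a section of a multiple of the natural ample class on $Y_0$. Its divisor is supported on $D$ over $Y_0^\circ$, and is therefore a positive multiple of $D$.
\end{proof}

To pass from $Y_0$ to a complete intersection, we use the following Lefschetz theorem.

\begin{theorem}[{Ravindra--Srinivas \cite[Theorem 1]{RS06}}]\label{thm:RS}
Let $M$ be a normal projective variety of dimension at least $4$, and let $M'$ be a general member of an ample base point free linear system on $M$. Then the restriction map $\Cl(M)\to\Cl(M')$ is an isomorphism.
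\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Cut $Y_0$ successively by general very ample divisors until reaching a subvariety $Y$ of dimension $2k-1\geq3$, and let $W:=\pi_0^{-1}(Y)$. Then $Y$ is normal and irreducible, and $W\to Y$ is a good quotient. Lemma \ref{lemma:class group} and Theorem \ref{thm:RS} give Definition \ref{def:nodal}(1). By Lemma \ref{lemma:strata}, $Y$ avoids the set of codimension at least $2k$, and it meets each $D_a$ in a nonempty finite set $Y_a$. This gives Definition \ref{def:nodal}(2).

Our divisors pull back to general members of a base point free system on $P^{\sst}$. By Bertini's theorem, $W$ is smooth of pure dimension $2k-1+\dim(T)$ and is transverse to each $F_a$. Let $y\in Y_a$, and let $w\in F_a$ be a point of the closed orbit over $y$ with stabilizer $\lambda_a(\Gm)$. Then $W\cap F_a$ is smooth of dimension $\dim(T)-1$ at $w$. It contains the orbit $Tw$, which has the same dimension. Hence
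\[
T_wW/T_w(\Gamma w)=T_wW/T_w(W\cap F_a)\cong T_wP/T_wF_a\cong E.\qedhere
\]
\end{proof}

\section{Representations with prescribed weights}\label{sec:weights}

The $\lambda_a$-weights of a representation of $\widetilde{\Gamma}$ sum to zero, because its determinant is a $G$-invariant element of $\Lambda^s$. We now show that, for virtual representations of the ranks we need, this is the only constraint.

\begin{proposition}\label{prop:weights}
Suppose that $r\geq 2$ divides $m$, and let $\theta\in(\frac1r\Z)^s$. For each $a$, let $\chi_a\in\tau^{\theta_a}\Z[\tau^{\pm1}]$ satisfy $\chi_a(1)=r$ and $\chi_a'(1)=0$. Then there are representations $A$ and $B$ of type $\theta$ such that $\ch_a(B)-\ch_a(A)=\chi_a$ for all $a$.
\end{proposition}

\begin{proof}
For $u=(u^1,\ldots,u^s)\in\Lambda^s$, the representation $\Ind(u)$ induced from $\widetilde{T}$ to $\widetilde{\Gamma}$ has the $G$-translates of $u$ as its weights. Thus
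\begin{align}\label{eq:induced}
\ch_a(\Ind(u))=\sum_{i\in G}\tau^{u_i^a}.
\end{align}

We first find a representation of type $\theta$ and dimension $r$. Let $u^a$ consist of $m/r$ consecutive copies of the string $(\theta_a,\ldots,\theta_a,(1-r)\theta_a)$ of length $r$. Since $r\theta_a\in\Z$, we have $u^a\in\Lambda$. The character $u$ is fixed by the subgroup $rG\subseteq G$, so it extends to $\widetilde{T}\rtimes rG$. Inducing from this subgroup gives a representation $B_0$ of type $\theta$ with
\[
\ch_a(B_0)=(r-1)\tau^{\theta_a}+\tau^{(1-r)\theta_a}.
\]

Now $\chi_a-\ch_a(B_0)$ vanishes to order at least $2$ at $\tau=1$. So it is an integer combination of the elements $\tau^j(\tau-1)^2$ with $j\in\theta_a+\Z$. It therefore suffices, for fixed $a$ and $j$, to find two representations of type $\theta$ for which $\ch_a$ differs by $\tau^j(\tau-1)^2$, while $\ch_{a'}$ agrees for all $a'\neq a$.

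Since $m\geq 3$ and $m\theta_a\in\Z$, we can complete the entries $j,j+2$ to a vector $v\in\Lambda$. Let $v'\in\Lambda$ be obtained by replacing these two entries by $j+1,j+1$. Substitute $v$, and then $v'$, for the $a$-th component of the character $u$ above. By \eqref{eq:induced}, the two induced representations have the required property.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main proof}

Let $r,c_1,\ldots,c_s$ and $g$ be as in Theorem \ref{thm:main}. Choose a multiple $m\geq4$ of $r$, and a multiple $k$ of $m-1$ such that
\begin{align}\label{eq:k large}
k\geq r+2c_a-1\qquad\text{for all } a.
\end{align}
By Proposition \ref{prop:existence}, there is a $k$-nodal quotient $\pi\colon W\to Y$. Write $W^\circ:=\pi^{-1}(Y^\circ)$, and for each $y\in Y\setminus Y^\circ$ fix a point $w$ as in Definition \ref{def:nodal}(3).

Set $\theta_a:=c_a/r$ and $r_0:=r/g$, so that $r_0\theta\in\Z^s$. Since $(r+c_a)\theta_a=c_a(\theta_a+1)$, Proposition \ref{prop:weights} provides representations $A$ and $B$ of type $\theta$ with
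\begin{align}\label{eq:characters}
\ch_a(B)-\ch_a(A)=(r+c_a)\,\tau^{\theta_a}-c_a\,\tau^{\theta_a+1}\qquad\text{for all } a.
\end{align}
In particular, $\dim(B)-\dim(A)=r$.

Consider the coherent sheaf $\calH:=(\pi_*\calO_W\otimes\Hom(B,A))^\Gamma$ on $Y$. Let $H$ be a sufficiently ample line bundle on $Y$, and let $\psi$ be a general section of $\calH\otimes H$. After trivializing $H$ locally on $Y$, we may view $\psi$ as an equivariant map from $W$ to $\Hom(B,A)$. We define
\[
Z:=\{(z,[b])\in W\times\PP(B):\psi(z)b=0\}.
\]
This is the zero scheme of an invariant section of $A\otimes\pi^*H\otimes\calO(1)$. The next two lemmas check the hypotheses of Proposition \ref{prop:criterion}.

\begin{lemma}\label{lemma:general matrix}
For $H$ sufficiently ample and $\psi$ general, the following hold.
\begin{enumerate}
\item For $i\geq 1$, the locus in $W^\circ$ where $\dim\ker(\psi)=r+i$ is empty or has codimension $i(r+i)$.
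\item If $y\in Y_a$, then $B':=\ker\psi(w)$ has dimension $r+c_a$ and weight $\theta_a$, and $A':=\coker\psi(w)$ has dimension $c_a$ and weight $\theta_a+1$.
\item $Z$ is smooth of pure dimension $\dim(W)+r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $Y^\circ$, the sheaf $\calH$ is the vector bundle associated to the principal bundle $W^\circ$ and the representation $\Hom(B,A)$. We may assume that $\calH\otimes H$ is globally generated. Then its sections take every value in $\Hom(B,A)$ at each point of $W^\circ$. The matrices with kernel of dimension $r+i$ have codimension $i(r+i)$, which proves (1). Bertini's theorem also shows that the section defining $Z$ is transverse to zero over $W^\circ$.

Now let $y\in Y_a$. Taking the value and the derivative at $w$ along the slice $S$ gives a map
\[
H^0(Y,\calH\otimes H)\to\Hom(B,A)^{\Gm}\oplus\Hom\big(E,\Hom(B,A)\big)^{\Gm},\qquad\psi\mapsto(\psi(w),d\psi).
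\]
The target is the space of invariant sections over the first infinitesimal neighbourhood of $\Gamma w$. Since taking invariants is exact, it is a finite length quotient of $\calH$. So the map is surjective for $H$ sufficiently ample, and the pair $(\psi(w),d\psi)$ is general.

In particular, $\psi(w)$ has maximal rank on each weight space, and (2) follows from \eqref{eq:characters}. The space $\Hom(B',A')$ has weight $1$, so $d\psi$ induces a general linear map
\[
\delta\colon E^+\to\Hom(B',A').
\]
For fixed $0\neq b\in B'$, the maps $\delta$ for which $x\mapsto\delta(x)b$ is not onto $A'$ form a subset of codimension $k-c_a+1$. By \eqref{eq:k large}, this exceeds $\dim\PP(B')=r+c_a-1$. Hence, for general $\delta$, the map $x\mapsto\delta(x)b$ is onto for every $0\neq b\in B'$. It follows that
\[
E\oplus B\to A,\qquad (x,b_1)\mapsto d\psi(x)b+\psi(w)b_1
\]
is onto. In other words, the section defining $Z$ is transverse to zero at every point above $w$.

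The locus where transversality fails is closed and $\Gamma$-stable, and so is its image in $W$. We have shown that this image contains no closed orbit. It is therefore empty, which proves (3).
\end{proof}

\begin{lemma}\label{lemma:special fibre}
Let $y\in Y_a$. Then there is an equivariant isomorphism
\[
Z_\calN^{\sst}\cong(E^-\setminus\{0\})\times\PP(B')
\]
which is compatible with the linearized line bundles $\calO(r_0)$.
\end{lemma}

\begin{proof}
Choose graded decompositions $B=B'\oplus M$ and $A=A'\oplus M'$, where $M'$ is the image of $\psi(w)$. Over $\calN$, write
\[
\psi=\begin{pmatrix}\psi_{11}&\psi_{12}\\ \psi_{21}&\psi_{22}\end{pmatrix},\qquad\text{where }\psi_{22}\colon M\to M'.
\]
The map $\psi_{22}(w)$ is a graded isomorphism. So $\det(\psi_{22})$ is an invariant function on $\calN$, and hence a nonzero constant. Set
\[
\psi':=\psi_{11}-\psi_{12}\psi_{22}^{-1}\psi_{21}\colon\calN\to\Hom(B',A').
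\]
The projection $B\to B'$ identifies $\ker\psi(z)$ with $\ker\psi'(z)$ for every $z\in\calN$. This identification is equivariant, and its inverse $b'\mapsto(b',-\psi_{22}^{-1}\psi_{21}b')$ is regular in $z$. Thus we may identify $Z_\calN$ with $\{\psi'(z)b'=0\}\subseteq\calN\times\PP(B')$, and we may apply the criterion in Lemma \ref{lemma:fibres}(2) to $(z,b')$.

The vector $b'$ has weight $\theta_a>0$. So $(z,[b'])$ is unstable if $z\in E^+$, and is semistable if $z\in E^-\setminus\{0\}$. Finally, $\Hom(B',A')$ has weight $1$, so equivariance gives $\psi'(\tau^{-1}z)=\tau\psi'(z)$ for $z\in E^-$. Since $\psi'$ is a polynomial map, it vanishes identically on $E^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi\colon X\to Y$ be obtained from $Z$ as in Section \ref{sec:reductions}. The group $\Gm$ acts freely on $E^-\setminus\{0\}$, so $\Gamma$ acts freely on $Z^{\sst}$ by Lemmas \ref{lemma:fibres} and \ref{lemma:special fibre}. By Lemma \ref{lemma:general matrix}(3), $Z$ is smooth and $X$ has pure dimension $2k+r-2$.

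Since $\Gm$ acts trivially on $\PP(B')$, the reduced fibre over $y\in Y_a$ is
\[
\PP(E^-)\times\PP(B')=\PP^{k-1}\times\PP^{r+c_a-1}.
\]
By \eqref{eq:k large}, it has codimension $k-c_a\geq 2$ in $X$. The reduced fibres over $Y^\circ$ are the projective spaces $\PP(\ker\psi)$. Let $Y^*\subseteq Y^\circ$ be the open set over which $\psi$ is surjective. By Lemma \ref{lemma:general matrix}(1), for $i\geq 1$ the fibres of dimension $r+i-1$ sweep out a set of codimension at least $i(r+i)-i\geq2$. Therefore Proposition \ref{prop:criterion} applies. It shows that $X$ is a smooth projective variety of Picard number $2$, that $\varphi$ contracts a $K_X$-negative extremal ray $R$, and that $K_X+gL$ vanishes on $R$. This proves (3).

On a fibre over $Y^\circ$, the bundle $L$ restricts to $\calO(r_0)$, so $-K_X$ restricts to $\calO(r)$. This proves (1). On a fibre over $Y_a$, the local sections of $L$ are the invariant functions of $(z,b')\in E^-\times B'$ which are homogeneous of degree $r_0$ in $b'$. As $b'$ has weight $\theta_a$ and $z$ has weight $-1$, these are the functions of degree $r_0\theta_a=c_a/g$ in $z$. So $L$ restricts to $\calO(c_a/g,r/g)$, and $-K_X$ restricts to $\calO(c_a,r)$. The sets $Y_a$ are nonempty, so this proves (2).

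By (1) and (2), every curve contracted by $\varphi$ has anticanonical degree in $\Sigma$. Lines in the two factors of a fibre over $Y_a$ are rational curves of degrees $c_a$ and $r$. Hence $\Sigma(R)=\Sigma$ and $l(R)=r$.
\end{proof}

\begin{remark}\label{rmk:check}
The degrees in Theorem \ref{thm:main}(2) can also be read off by adjunction. The normal bundle of $\PP^{k-1}\times\PP^{r+c_a-1}$ in $X$ is the kernel of the surjection $\calO(-1,0)^{\oplus k}\to\calO(-1,1)^{\oplus c_a}$ given by $\delta$. Its determinant is $\calO(c_a-k,-c_a)$, and adding $\calO(k,r+c_a)$ gives $\calO(c_a,r)$. For $r=2$ and $c_1=3$, one may take $m=4$ and $k=9$, so that $\dim(X)=18$.
\end{remark}

\section{Proofs of Theorems \ref{thm:sevenfold} and \ref{thm:birational}}\label{sec:other proofs}

For the sevenfold, no equations are needed. Instead, we let a line in the general fibre $\PP^4$ break into two curves of degrees $2$ and $3$.

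\begin{proof}[Proof of Theorem \ref{thm:sevenfold}]
Take $m=5$, $s=1$ and $k=2$. By Proposition \ref{prop:existence}, there is a $2$-nodal quotient $\pi\colon W\to Y$, and $Y$ is a threefold. Let
\[
B:=\Ind\big(\tfrac35,\tfrac35,-\tfrac25,-\tfrac25,-\tfrac25\big),\qquad Z:=W\times\PP(B),\qquad r=r_0=5,
\]
and form $\varphi\colon X\to Y$ as in Section \ref{sec:reductions}. By \eqref{eq:induced}, we have $B=B^+\oplus B^-$, where $B^+$ has dimension $2$ and $\lambda_1$-weight $\frac35$, and $B^-$ has dimension $3$ and $\lambda_1$-weight $-\frac25$.

Let $y\in Y_1$, and write points of $\calN\times B$ as $(x^+,x^-,b^+,b^-)$, where $x^\pm\in E^\pm$ and at least one of $x^+,x^-$ is zero. By Lemma \ref{lemma:fibres}(2), such a point is semistable if and only if
\begin{align}\label{eq:semistable}
(x^+,b^+)\neq0\qquad\text{and}\qquad(x^-,b^-)\neq0.
\end{align}
The stabilizer of a semistable point is trivial. This is clear if $x^+$ or $x^-$ is nonzero. Otherwise $b^+$ and $b^-$ are both nonzero, and their weights differ by $1$.

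The reduced fibre $F$ of $\varphi$ over $y$ is the quotient of the set \eqref{eq:semistable} by the free action of $\Gm^2$ in which $b^+,b^-,x^+,x^-$ have bidegrees
\[
(1,0),\qquad(0,1),\qquad(1,-1),\qquad(-1,1),
\]
respectively. Its two components $\{x^+=0\}$ and $\{x^-=0\}$ have dimension $5$, while $\dim(X)=7$. So Proposition \ref{prop:criterion} applies with $Y^*=Y^\circ$. Thus $X$ is a smooth projective sevenfold of Picard number $2$, the map $\varphi$ contracts an extremal ray $R$, and $K_X+L$ vanishes on $R$.

Let $L^+$ and $L^-$ be the line bundles on $F$ of bidegrees $(1,0)$ and $(0,1)$. The coordinates of $b^+$ and of $x^+\otimes b^-$ are sections of $L^+$. They have no common zero: if $b^+=0$, then $x^+\neq0$, so $x^-=0$, and so $b^-\neq0$. Hence $L^+$ is nef, and by symmetry so is $L^-$.

A function of bidegree $(p^+,p^-)$ has degree $p^++p^-$ in $B$, and it is $\lambda_1$-invariant exactly when $3p^+=2p^-$. Therefore
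\[
L|_F=2L^++3L^-.
\]
It follows that no curve in $F$ has anticanonical degree $1$. The same holds for the fibres over $Y^\circ$, which are copies of $\PP^4$. On the other hand, $F$ contains $\{x^+=x^-=0\}=\PP^1\times\PP^2$, and lines in the two factors have anticanonical degrees $2$ and $3$.
\end{proof}

We end by turning our rays of fibre type into birational ones.

\begin{proof}[Proof of Theorem \ref{thm:birational}]
Apply Theorem \ref{thm:main} to the semigroup $(q+1)\Sigma$, whose least element is at least $2$, to obtain $\varphi\colon X\to Y$ and $R$. By part (3) of that theorem, there is a line bundle $L_1$ on $X$ such that $K_X+(q+1)L_1$ vanishes on $R$. The $L_1$-degrees of the nonzero effective cycles on $R$ then form the semigroup $\Sigma$. After twisting by a line bundle from $Y$, we may assume that $L_1$ is ample.

Let $X':=\PP\big(\calO_X\oplus(L_1^{-1})^{\oplus q}\big)$, which has Picard number $3$. The first summand defines a section $X_0\cong X$ of codimension $q$, with normal bundle $(L_1^{-1})^{\oplus q}$. Let $\xi$ be the class of $\calO_{X'}(1)$, and let $h$ be the pullback of an ample class on $Y$. Both classes are nef, and they are linearly independent. Hence
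\[
R':=\NEbar(X')\cap\xi^\perp\cap h^\perp
\]
is a face of dimension at most $1$.

Since $L_1$ is ample, a curve has degree zero on $\xi$ if and only if it lies in $X_0$. So $R'$ is an extremal ray, and its curves are exactly the curves of $X_0$ which are contracted by $\varphi$. These cover $X_0$. For such a curve $C$, adjunction gives
\[
-K_{X'}\cdot C=-K_X\cdot C-qL_1\cdot C=L_1\cdot C.
\]
Thus $R'$ is $K_{X'}$-negative and $\Sigma(R')=\Sigma$.
\end{proof}

\end{document}
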